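\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\BC}[1]{\mathrm{BC}(\Sigma^0_{#1})}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\ord}{\mathit{order}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bal}[1]{\underline{#1}}
\newcommand{\Avg}{{\bigcirc}}
\newcommand{\op}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\ite}[3]{\op{if}\,#1\,\op{then}\,#2\,\op{else}\,#3}
\newcommand{\ar}{\mathcal{A}}

\title{The Exact Complexity of Model Checking\\ Probabilistic Higher-order Fixpoint Logic}
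\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitani, Kobayashi and Tsukada proved that model checking for the probabilistic higher-order fixpoint logic PHFL is $\Pi^1_1$-hard and $\Sigma^1_1$-hard, and left open the problem of an upper bound. We determine the complexity exactly, at every order. For $k\ge1$, order-$k$ PHFL model checking is many-one equivalent to validity in order-$(k+1)$ fixpoint arithmetic, and to deciding the winner of an infinite game whose payoff is a Boolean combination of $\Sigma^0_{k+2}$ sets. Hardness holds for one fixed Markov chain with two states. It follows that model checking for the whole logic is in $\Delta^1_2$, and that the order hierarchy is strict both in Turing degree and in expressive power. We also show that the $\mu$-only fragment is $\Pi^1_1$-complete at every positive order.
\end{abstract}

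\section{Introduction}

Two decidable extensions of the modal $\mu$-calculus are the higher-order fixpoint logic HFL~\cite{VV}, which has fixpoints over predicate transformers, and the $\mu^p$-calculus~\cite{CKP}, which has probabilistic modalities. Mitani, Kobayashi and Tsukada~\cite{MKT} combined them into a logic called PHFL and found that decidability of model checking is lost. They reduced validity in order-$k$ fixpoint arithmetic to order-$k$ PHFL model checking on a Markov chain with four states. In particular, order~1 is at least as hard as Lubarsky's $\mu$-arithmetic~\cite{Lub}, and so is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard. They also proved that the $\mu$-only fragment of order~1 is undecidable. They gave no upper bound, and listed finding one as an open problem.

In this paper we determine the many-one degree of the problem at each order. We prove that, for every $k\ge1$, the following are equivalent:
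\begin{itemize}
\item model checking for order-$k$ PHFL;
\item validity in fixpoint arithmetic of order $k+1$;
\item deciding who wins a game on the natural numbers whose payoff is a Boolean combination of $\Sigma^0_{k+2}$ sets.
\end{itemize}
Probabilities are thus worth exactly one type order. Since the degrees strictly increase with $k$, the lower bound of~\cite{MKT} is not tight at any positive order. The equivalence of the last two problems extends Bradfield's game characterization of $\mu$-arithmetic~\cite{Bra} to all finite orders.

The gain of an order comes from storing a set of natural numbers in a single probability. The difficulty is that PHFL is monotone, whereas a digit of a real number is not a monotone function of that number. One can read the digits of $a$ from the pair $(a,1-a)$. But these pairs form an antichain, so an increasing fixpoint iteration cannot run through them. We overcome this by computing the order in which elements enter a fixpoint, in place of the fixpoint itself.

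The classification has several consequences. Model checking for full PHFL is equivalent to solving games with arithmetical payoff, and therefore belongs to $\Delta^1_2$. Order $k+1$ is more expressive than order $k$ for every $k\geq1$; the case $k=0$ was proved in~\cite{MKT}. Finally, the $\mu$-only and $\nu$-only fragments are $\Pi^1_1$-complete and $\Sigma^1_1$-complete respectively, whatever the positive order.

Section~\ref{sec:def} defines the three problems and states the main theorem. The proof is a cycle of reductions: Section~\ref{sec:hard} goes from arithmetic to PHFL, Section~\ref{sec:upper} from PHFL to games, and Section~\ref{sec:games} from games back to arithmetic. Section~\ref{sec:cons} derives the consequences. We compare with earlier work in Section~\ref{sec:rel} and conclude in Section~\ref{sec:concl}. Two routine proofs are in the appendix.

\section{Two Logics and a Class of Games}\label{sec:def}

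We write $\preceq$ and $\equiv$ for many-one reducibility and equivalence. Finite objects are identified with their numerical codes.

\subsection{PHFL}

We follow~\cite{MKT}. A \emph{Markov chain} $M$ has a finite set $S$ of states, transition probabilities $P(s,s')$, an initial state $s_{\mathrm{in}}$, and a set of states for each atomic proposition $p$. Each $p$ has a complement $\bar p$. Transition probabilities are rational. Types and formulas are given by
\begin{align*}
\tau&::=\Prop\mid\tau\to\tau,\\
\phi&::=p\mid X\mid\phi\lor\phi\mid\phi\land\phi\mid[\phi]_{>r}\mid[\phi]_{\ge r}\mid\square\phi\mid\lozenge\phi\mid\Avg\phi\mid\mu X.\phi\mid\nu X.\phi\mid\lambda X.\phi\mid\phi\,\phi,
\end{align*}
where $r\in[0,1]$ is rational. Formulas are simply typed, and fixpoints may be taken at every type.

The type $\Prop$ denotes $D_\Prop=[0,1]^S$, and $\tau\to\tau'$ denotes the set of monotone maps $D_\tau\to D_{\tau'}$. Both are ordered pointwise. An atomic proposition denotes its characteristic function, and $\lor,\land$ denote pointwise maximum and minimum. The value of $[\phi]_{>r}$ or $[\phi]_{\ge r}$ at a state is $1$ if the value of $\phi$ there meets the bound, and $0$ otherwise. The operators $\square,\lozenge,\Avg$ take the minimum, maximum and expectation over the successors of positive probability. The binders $\mu,\nu$ denote least and greatest fixpoints. We write $M\models\phi$ if $\sem\phi(s_{\mathrm{in}})=1$.

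Base types have order $0$, and $\ord(\tau\to\tau')=\max(\ord(\tau)+1,\ord(\tau'))$. The order of a formula is the largest order of a type in its typing derivation. Let $\MC_k$ be the set of pairs $(M,\phi)$ such that $\phi$ is closed, has type $\Prop$ and order at most $k$, and $M\models\phi$. Let $\MC_\omega=\bigcup_k\MC_k$.

\subsection{Higher-Order Fixpoint Arithmetic}

The types, terms and formulas of fixpoint arithmetic~\cite{KTW,MKT} are
\begin{gather*}
A::=N\mid T,\qquad T::=\Omega\mid A\to T,\qquad s::=X\mid Z\mid S\,s,\\
\varphi::=s\mid s\le s\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\lambda X.\varphi\mid\varphi\,\varphi\mid\mu X.\varphi\mid\nu X.\varphi.
\end{gather*}
Here $D_N=\Nat$ is ordered by equality, $D_\Omega=\{0<1\}$, and function types denote monotone maps. The symbols $Z$ and $S$ denote zero and successor. Fixpoints are taken at the \emph{predicate types} $T$. For a poset $D$, let $\Up(D)$ be the lattice of its upward closed subsets (\emph{upsets}). We identify $D_{A_1\to\dots\to A_r\to\Omega}$ with $\Up(D_{A_1}\times\dots\times D_{A_r})$. Orders are defined as for PHFL. Let $\Val_m$ be the set of true closed formulas of type $\Omega$ and order at most $m$.

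Number quantifiers and primitive recursive relations are definable at order~1. Indeed, $\exists n.\varphi$ is $(\mu F.\lambda n.\varphi\lor F(S\,n))\,Z$, the universal quantifier is dual, and the graph of a primitive recursive function is the least solution of its defining equations. We treat these as primitives in Sections~\ref{sec:upper} and~\ref{sec:games}, and as abbreviations in Section~\ref{sec:hard}.

Call a type or formula \emph{plain} if $\Omega$ never occurs in it as an argument type. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:transfer}
Let $R$ be a relation between two complete lattices that is closed under componentwise joins and meets of arbitrary families. If monotone maps $f,f'$ send $R$-related elements to $R$-related elements, then their least fixpoints are related, and so are their greatest fixpoints. Moreover, given any relation on arguments, the relation ``related arguments give $R$-related results'' on function spaces has the same closure property.
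\end{lemma}

\begin{lemma}\label{lem:plain}
A closed formula of type $\Omega$ and order $m\geq 1$ can be effectively transformed into an equivalent plain formula of order at most $m$.
\end{lemma}

\subsection{Games and the Main Theorem}

For $B\subseteq\Nat^\Nat$, the game $G(B)$ is played by Eve and Adam. They alternately choose natural numbers $x_0,x_1,\dots$, with Eve starting, and Eve wins if $x\in B$. Let $\BC n$ be the class of finite Boolean combinations of lightface $\Sigma^0_n$ subsets of $\Nat^\Nat$. Such a set is coded by a Boolean expression over $\Sigma^0_n$ indices, and we arrange that every number is a code. Let $\Win_n$ be the set of codes of those $B\in\BC n$ for which Eve has a winning strategy in $G(B)$. Let $\Win_\omega=\{(n,i)\mid i\in\Win_n\}$.

We use Post's theorem in its uniform version: for $n\ge1$, the $\Sigma^0_{n+1}$ properties of $x$ are effectively the same as the $\Sigma^0_n$ properties of the Turing jump $x'$. In Section~\ref{sec:cons} we also use Martin's theorem that $G(B)$ is determined for Borel $B$~\cite{Mar}.

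\begin{theorem}[Main Theorem]\label{thm:main}
For every $k\ge1$,
\[\MC_k\;\equiv\;\Val_{k+1}\;\equiv\;\Win_{k+2}.\]
The reductions are uniform in $k$, and those into $\MC_k$ use one fixed Markov chain with two states. The equivalence $\Val_{k+1}\equiv\Win_{k+2}$ also holds for $k=0$.
\end{theorem}

This is the combination of Lemma~\ref{lem:plain} with Theorems~\ref{thm:hard}, \ref{thm:cut}, \ref{thm:togame} and~\ref{thm:fromgame} below.

\section{From Fixpoint Arithmetic to PHFL}\label{sec:hard}

For rational $0<r<1$, let $M_r$ be the Markov chain with states $0$ and $1$, initial state $0$, and
\[P(0,0)=P(0,1)=\tfrac12,\qquad P(1,0)=r,\qquad P(1,1)=1-r.\]
The proposition $p$ holds exactly at state $0$. The chain $M_{1/2}$ suffices for the main theorem; the parameter is used in Corollary~\ref{cor:expr}.

\begin{theorem}\label{thm:hard}
Let $k\ge1$. From a closed plain formula $\varphi$ of type $\Omega$ and order at most $k+1$, one can compute a PHFL formula $\widehat\varphi$ of order at most $k$ such that, for every $r$, $M_r\models\widehat\varphi$ if and only if $\varphi$ is true.
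\end{theorem}

Section~\ref{sec:bal} encodes numbers and sets of numbers as propositions. Section~\ref{sec:stage} shows how to take fixpoints under this encoding, and Section~\ref{sec:trans} assembles the translation.

\subsection{Computing with Balanced Pairs}\label{sec:bal}

Over $M_r$, an element of $D_\Prop$ is a pair $(a,b)\in[0,1]^2$. We identify $(a,a)$ with the \emph{scalar} $a$. We write $\bal a=(a,1-a)$ and call such pairs \emph{balanced}. Thus $p$ denotes $\bal1$ and $\bar p$ denotes $\bal0$; these will be our truth values. All operations introduced in this section are abbreviations, expanded by substitution. Put
\[\op{fst}x=\lozenge(p\land x),\qquad\op{snd}x=\lozenge(\bar p\land x),\qquad\langle x,y\rangle=(p\land x)\lor(\bar p\land y).\]
The first two extract the components of a pair as scalars, and the third forms a pair from two scalars. For scalars $x,y$, the formula $\op{avg}(x,y)=\op{fst}(\Avg\langle x,y\rangle)$ denotes their mean. Define further
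\begin{align*}
\op{neg}x&=\langle\op{snd}x,\op{fst}x\rangle,\\
\op{mid}(x,y)&=\langle\op{avg}(\op{fst}x,\op{fst}y),\ \op{avg}(\op{snd}x,\op{snd}y)\rangle,\\
\op{ge}(x,y)&=\langle[\op{fst}z]_{\ge1/2},\ [\op{snd}z]_{>1/2}\rangle\qquad\text{where }z=\op{mid}(x,\op{neg}y),\\
\ite bxy&=(\op{fst}b\land x)\lor(\op{snd}b\land y).
\end{align*}
Then $\op{neg}\bal a=\bal{1-a}$, and $\op{mid}$ is the componentwise mean. The value $\op{ge}(\bal a,\bal b)$ is $\bal1$ if $a\ge b$ and $\bal0$ otherwise. When $b$ is a truth value, the conditional returns the selected branch, whatever the value of the other.

As in~\cite{MKT}, the \emph{numeral} of $n$ is $\bal{2^{-n}}$. Zero is $p$, the successor is $\op{succ}x=\op{mid}(x,\bar p)$, and on numerals $\op{ge}(x,y)$ tests whether the number coded by $x$ is at most the number coded by $y$.

Consider a first-order recursive definition built from these operations. Suppose its evaluation terminates on certain balanced arguments, where a conditional evaluates only the selected branch. Then \emph{every} fixpoint of the definition takes the computed value on those arguments, by induction on the length of the evaluation. Hence such a definition can be written in order-1 PHFL, with either $\mu$ or $\nu$. In particular, every primitive recursive function on numerals is definable, since a primitive recursion up to $n$ is a loop of the form
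\[G\,i\,a=\ite{\op{ge}(n,i)}{a}{G\,(\op{succ}i)\,(h\,i\,a)}.\]

The \emph{code} of $Y\subseteq\Nat$ is the balanced pair $\bal{c_Y}$, where $c_Y=\sum_{n\in Y}3\cdot4^{-n-1}$.

\begin{lemma}\label{lem:pack}
There are abbreviations $\op{pack}(f):\Prop$ and $\op{unpack}(x):\Prop\to\Prop$, introducing only types of order at most $1$, with the following properties. If $f$ maps the numeral of each $n$ to the truth value of $n\in Y$, then $\op{pack}(f)$ is the code of $Y$. If $x$ is the code of $Y$, then $\op{unpack}(x)$ is such an $f$.
\end{lemma}

\begin{proof}
Let
\[\op{pack}(f)=\big(\mu H.\lambda i.\op{mid}(f\,i,\op{mid}(f\,i,H(\op{succ}i)))\big)\,p.\]
Writing $n$ for its numeral, every fixpoint satisfies $H(n)=\frac34f(n)+\frac14H(n+1)$ in each component. As $H$ is bounded,
\begin{equation}\label{eq:pack}
\op{pack}(f)=\sum_{n\in\Nat}3\cdot4^{-n-1}f(n).
\end{equation}
The weights sum to $1$, so this is $\bal{c_Y}$ for the given $f$.

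For the converse, let $\op{unpack}(x)=\lambda n.G\,\bar p\,p\,p$, where, with $h=\op{mid}(l,u)$ and $b=\op{ge}(x,h)$,
\begin{align*}
G\,l\,u\,i=\ &\op{if}\,\op{ge}(n,i)\,\op{then}\,b\,\op{else}\\
&\ite b{G\,(\op{mid}(h,u))\,u\,(\op{succ}i)}{G\,l\,(\op{mid}(l,h))\,(\op{succ}i)}.
\end{align*}
In round $i$, the interval $[l,u]$ has length $4^{-i}$ and left end $c_{Y\cap[0,i)}$. The number $c_Y$ lies in its top quarter if $i\in Y$, and in its bottom quarter otherwise. So $b$ is the truth value of $i\in Y$ and the invariant is preserved. The loop stops in round $n$.
\end{proof}

Using a primitive recursive tupling bijection, we extend codes, $\op{pack}$ and $\op{unpack}$ to subsets of $\Nat^j$ for every $j\geq1$.

\subsection{Fixpoints by Stage Comparison}\label{sec:stage}

We cannot translate $\mu$ by $\mu$. The PHFL iteration would start from $(0,0)$, which is not a truth value, and packing its approximants would not give codes of sets. Instead we define the relation ``$d$ enters the fixpoint before $c$'' together with its complement. This adapts the stage comparison method of Moschovakis~\cite{Mos}, in the nested form used by Kreutzer~\cite{Kre}. What matters here is that the definition needs no quantifier over the domain.

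Let $D$ be a set, $\widehat D$ a finite product of PHFL domains, and ${\sim}\subseteq D\times\widehat D$ any relation. Let $\widehat L$ be the lattice of monotone maps $\widehat D\to[0,1]^2$. Say that $F\in\widehat L$ \emph{represents} $Y\subseteq D$ if $F(\hat d)$ is the truth value of $d\in Y$ whenever $d\sim\hat d$.

Let $L$ be a family of subsets of $D$ closed under arbitrary unions. Let $\Gamma:L\to L$ and $\widehat\Gamma:\widehat L\to\widehat L$ be monotone, and assume:
\begin{equation}\label{eq:hyp}
\text{if $F$ represents $Y\in L$, then $\widehat\Gamma(F)$ represents $\Gamma(Y)$.}
\end{equation}
For monotone scalar-valued functions $U,V$ on $\widehat D\times\widehat D$, define
\begin{align*}
F_{U,V}(a,b)&=\lambda e.\langle U\,e\,a,\ V\,e\,b\rangle,\\
\Phi(U,V)&=\lambda d.\lambda c.\ \op{fst}\big(\widehat\Gamma(F_{U,V}(c,d))\,d\big)\land\op{snd}\big(\widehat\Gamma(F_{U,V}(c,d))\,c\big),\\
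\Psi(U,V)&=\lambda d.\lambda c.\ \op{snd}\big(\widehat\Gamma(F_{U,V}(d,c))\,d\big)\lor\op{fst}\big(\widehat\Gamma(F_{U,V}(d,c))\,c\big),\\
V^*&=\nu V.\Psi(\mu U.\Phi(U,V),V),\qquad U^*=\mu U.\Phi(U,V^*),\\
\op{lfp}(\widehat\Gamma)&=\lambda d.\ \widehat\Gamma(F_{U^*,V^*}(d,d))\,d.
\end{align*}
The values of $\Phi$ and $\Psi$ are scalar-valued, and so are all approximants of these fixpoints. The definitions can therefore be read as PHFL formulas.

\begin{lemma}\label{lem:stage}
$\op{lfp}(\widehat\Gamma)$ represents the least fixpoint of $\Gamma$.
\end{lemma}

\begin{proof}
We begin with two observations.

First, $V^*=\nu V.\Psi(U^*,V)$. Let $V'$ be the right-hand side. Since $V^*$ is a fixpoint of $\Psi(U^*,\cdot)$, we have $V^*\le V'$. Hence $U^*\le\mu U.\Phi(U,V')$, and so $V'\le\Psi(\mu U.\Phi(U,V'),V')$. This gives $V'\le V^*$.

Second, let $Y^\alpha=\bigcup_{\beta<\alpha}\Gamma(Y^\beta)$, and let $Y^\infty$ be the least fixpoint. Let $|d|$ be the least $\alpha$ with $d\in\Gamma(Y^\alpha)$, or $\infty$ if there is none. Then $Y^\alpha=\{d\mid |d|<\alpha\}$ for all $\alpha\le\infty$. Moreover $\Gamma(Y^\alpha)=\{d\mid|d|\le\alpha\}$ for $\alpha<\infty$, and $\Gamma(Y^\infty)=Y^\infty$. Every $Y^\alpha$ has a representation, by \eqref{eq:hyp} and induction: a union is represented by taking the supremum of first components and the infimum of second components.

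Say that $F$ is \emph{above} $Y$ if $F(\hat d)$ is at least the truth value of $d\in Y$ whenever $d\sim\hat d$. This means that the first component is $1$ on members and the second is $1$ on non-members. Dually, $F$ is \emph{below} $Y$ if the second component is $0$ on members and the first is $0$ on non-members. If $F$ is above $Y^\alpha$ and $F_0$ represents $Y^\alpha$, then the meet $F\sqcap F_0$ represents $Y^\alpha$. By \eqref{eq:hyp} and monotonicity, $\widehat\Gamma(F)$ is then above $\Gamma(Y^\alpha)$. The same holds for ``below'', using the join.

We now claim that, whenever $d\sim\hat d$ and $c\sim\hat c$,
\[(U^*\hat d\,\hat c,\ V^*\hat d\,\hat c)=\begin{cases}(1,0)&\text{if }|d|<|c|,\\(0,1)&\text{otherwise.}\end{cases}\]
The proof is by induction on $\alpha=\min(|d|,|c|)\le\infty$. For each $\alpha$ we treat two cases in turn. The variable $\hat e$ ranges over elements with $e\sim\hat e$.
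\begin{itemize}
\item Case $|c|=\alpha\le|d|$. Suppose $U$ is $0$ on all pairs $(\hat d,\hat c)$ arising in this case, and fix such a pair. If $e\notin Y^\alpha$, then $U\hat e\,\hat c=0$ by this supposition. If $e\in Y^\alpha$, then $V^*\hat e\,\hat d=0$ by the induction hypothesis. Hence $F=F_{U,V^*}(\hat c,\hat d)$ is below $Y^\alpha$, and $\widehat\Gamma(F)$ is below $\Gamma(Y^\alpha)$. If $\alpha<\infty$, then $c\in\Gamma(Y^\alpha)$, so $\op{snd}(\widehat\Gamma(F)\,\hat c)=0$. If $\alpha=\infty$, then $d\notin\Gamma(Y^\alpha)$, so $\op{fst}(\widehat\Gamma(F)\,\hat d)=0$. Thus $\Phi(U,V^*)$ is again $0$ on all these pairs. By induction on its approximants, so is $U^*$.

Dually, suppose $V$ is $1$ on all these pairs. Then $V\hat e\,\hat c=1$ for $e\notin Y^\alpha$, and $U^*\hat e\,\hat d=1$ for $e\in Y^\alpha$. So $F=F_{U^*,V}(\hat d,\hat c)$ is above $Y^\alpha$. This gives $\op{fst}(\widehat\Gamma(F)\,\hat c)=1$ if $\alpha<\infty$, and $\op{snd}(\widehat\Gamma(F)\,\hat d)=1$ if $\alpha=\infty$. Thus $\Psi(U^*,V)$ is $1$ on these pairs. By the first observation and induction on approximants, so is $V^*$.

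\item Case $|d|=\alpha<|c|$. For $e\in Y^\alpha$, the induction hypothesis gives $U^*\hat e\,\hat c=1$ and $V^*\hat e\,\hat c=0$. For $e\notin Y^\alpha$, the previous case gives $U^*\hat e\,\hat d=0$ and $V^*\hat e\,\hat d=1$. Hence $F_{U^*,V^*}(\hat c,\hat d)$ is above $Y^\alpha$, and $F_{U^*,V^*}(\hat d,\hat c)$ is below it. Since $d\in\Gamma(Y^\alpha)$ and $c\notin\Gamma(Y^\alpha)$, we obtain
\[U^*\hat d\,\hat c=\Phi(U^*,V^*)\,\hat d\,\hat c=1,\qquad V^*\hat d\,\hat c=\Psi(U^*,V^*)\,\hat d\,\hat c=0.\]
\end{itemize}
By the claim, $F_{U^*,V^*}(\hat d,\hat d)$ represents $Y^{|d|}$. So $\op{lfp}(\widehat\Gamma)\,\hat d$ is the truth value of $d\in\Gamma(Y^{|d|})$, which holds exactly when $d\in Y^\infty$.
\end{proof}

We apply the lemma with $L=\Up(D)$ for a poset $D$. For greatest fixpoints, apply it to the operator $Y\mapsto D\setminus\Gamma(D\setminus Y)$ on the downward closed sets. It shows that
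\[\op{gfp}(\widehat\Gamma)=\op{neg}\circ\op{lfp}\big(F\mapsto\op{neg}\circ\widehat\Gamma(\op{neg}\circ F)\big)\]
represents the greatest fixpoint of $\Gamma$.

\subsection{The Translation}\label{sec:trans}

For plain types, define
\[\widehat T=A_1^\circ\to\dots\to A_j^\circ\to\Prop\quad\text{if }T=A_1\to\dots\to A_j\to\Omega,\qquad
A^\circ=\begin{cases}\Prop&\text{if }\ord(A)\le1,\\\widehat A&\text{otherwise.}\end{cases}\]
By induction, $\ord(\widehat T)\le\max(1,\ord(T)-1)$.

We define two relations simultaneously, by induction on types. An element $\hat a\in D_{A^\circ}$ \emph{encodes} $a\in D_A$ if:
\begin{itemize}
\item $A=N$ and $\hat a$ is the numeral of $a$; or
\item $A$ has order $1$ and $\hat a$ is the code of $a$; or
\item $A$ has order at least $2$ and $\hat a$ represents $a$.
\end{itemize}
An element of $D_{\widehat T}$ \emph{represents} an element of $D_T$ in the sense of Section~\ref{sec:stage}, where $\sim$ is componentwise encoding of argument tuples.

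A $\lambda$-bound variable of type $A$ is given type $A^\circ$, and a fixpoint variable of type $T$ is given type $\widehat T$. A $\lambda$-bound variable $x$ of order $1$ is translated to $\op{unpack}(x)$, and every other variable to itself. The remaining clauses are:
\begin{gather*}
\widehat Z=p,\qquad\widehat{S\,s}=\op{succ}\widehat s,\qquad\widehat{s\le t}=\op{ge}(\widehat s,\widehat t\,),\qquad\widehat{\lambda x.\varphi}=\lambda x.\widehat\varphi,\\
\widehat{\varphi\land\psi}=\ite{\widehat\varphi}{\widehat\psi}{\bar p},\qquad\widehat{\varphi\lor\psi}=\ite{\widehat\varphi}{p}{\widehat\psi},\\
\widehat{\varphi\,\psi}=\begin{cases}\widehat\varphi\,(\op{pack}(\widehat\psi))&\text{if the type of $\psi$ has order }1,\\\widehat\varphi\,\widehat\psi&\text{otherwise,}\end{cases}\\
\widehat{\mu X.\varphi}=\op{lfp}(\widehat\Gamma),\qquad\widehat{\nu X.\varphi}=\op{gfp}(\widehat\Gamma).
\end{gather*}
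In the last line, $\widehat\Gamma(F)$ stands for the result of substituting $F$ for $X$ in $\widehat\varphi$. The letters $d,c,e$ in the definition of $\op{lfp}$ stand for tuples of variables.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $X$ has type $T$, the variables $U,V$ in the translation of its binder take two copies of the argument list of $\widehat T$. Their type therefore has the same order as $\widehat T$. Since $\widehat\Gamma$ is expanded by substitution, $\widehat\varphi$ has order at most $k$.

Call two valuations matching if the PHFL values of $\lambda$-bound variables encode their arithmetic values, and those of fixpoint variables represent them. Under matching valuations, a term is translated to the numeral of its value. We show by induction on a formula $\psi$ of predicate type that $\sem{\widehat\psi}$ represents $\sem\psi$. Variables and arguments of order $1$ are handled by Lemma~\ref{lem:pack}. For a fixpoint, the induction hypothesis is exactly \eqref{eq:hyp}, so Lemma~\ref{lem:stage} applies. The other cases follow from the definitions. In particular, $\sem{\widehat\varphi}$ is $\bal1$ if $\varphi$ is true and $\bal0$ otherwise.
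\end{proof}

\section{From PHFL to Games}\label{sec:upper}

The upper bound is obtained in two steps. Section~\ref{sec:cut} replaces probabilities by sets of rationals. Sections~\ref{sec:eval} and~\ref{sec:thread} turn the resulting formula of arithmetic into a game and compute the level of its payoff.

\subsection{Replacing Probabilities by Cuts}\label{sec:cut}

\begin{theorem}\label{thm:cut}
From $M$ and a closed order-$k$ PHFL formula $\phi$ of type $\Prop$, one can compute a plain formula of order at most $k+1$ that is true if and only if $M\models\phi$. It uses only the kinds of fixpoint that occur in $\phi$.
\end{theorem}

\begin{proof}
Identify $\Nat$ with $S\times(\mathbb Q\cap[0,1])$, and translate the type $\Prop$ to $N\to\Omega$. This raises the order of every type by one. Relate $v\in[0,1]^S$ to a predicate $Q$ if, for all $(s,q)$,
\[q<v(s)\ \Longrightarrow\ Q(s,q)\ \Longrightarrow\ q\le v(s).\]
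Because $Q$ is left unspecified at $q=v(s)$, this relation is closed under all joins and meets. Extend it to function types as in Lemma~\ref{lem:transfer}.

The translation $\phi\mapsto\phi^\dagger$ commutes with variables, abstraction, application and fixpoints. It treats $\land$ and $\lor$ pointwise, and $p^\dagger(s,q)$ says that $p$ holds at $s$. The other clauses are:
\begin{align*}
(\square\phi)^\dagger(s,q)&=\textstyle\bigwedge_{s'\in S}\big(P(s,s')=0\lor\phi^\dagger(s',q)\big),\\
(\lozenge\phi)^\dagger(s,q)&=\textstyle\bigvee_{s'\in S}\big(P(s,s')>0\land\phi^\dagger(s',q)\big),\\
(\Avg\phi)^\dagger(s,q)&=\textstyle\exists(q_{s'})_{s'\in S}.\ q\le\sum_{s'}P(s,s')\,q_{s'}\ \land\ \bigwedge_{s'}\big(q_{s'}=0\lor\phi^\dagger(s',q_{s'})\big),\\
([\phi]_{>r})^\dagger(s,q)&=\exists q'.\ q'>r\land\phi^\dagger(s,q'),\\
([\phi]_{\ge r})^\dagger(s,q)&=\forall q'.\ q'\ge r\lor\phi^\dagger(s,q').
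\end{align*}
Each clause preserves the relation. For $\square,\lozenge,\land,\lor$ this is closure under meets and joins. For $\Avg$, any witnesses satisfy $q_{s'}\le v(s')$. Conversely, if $q$ is less than the expectation of $v$, we take $q_{s'}$ slightly below $v(s')$, or $0$ when $v(s')=0$. By density of the rationals, the last two clauses hold exactly when $v(s)>r$ and $v(s)\ge r$ respectively.

By induction and Lemma~\ref{lem:transfer}, $\sem\phi$ is related to $\sem{\phi^\dagger}$. Hence $M\models\phi$ if and only if $\forall q.\ q=1\lor\phi^\dagger(s_{\mathrm{in}},q)$.
\end{proof}

\subsection{The Evaluation Game}\label{sec:eval}

\begin{theorem}\label{thm:togame}
Let $m\geq1$. From a closed plain formula $\varphi$ of type $\Omega$ and order at most $m$, one can compute a set $B\in\BC{m+1}$ such that Eve wins $G(B)$ if and only if $\varphi$ is true.
\end{theorem}

We evaluate $\varphi$ on a Krivine machine, as in~\cite{Bru}. Arguments are evaluated only when they are used, so the players never have to choose an infinite object.

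Assume that the bound variables of $\varphi$ are distinct. By a subformula we mean an occurrence. The configuration at time $t$ is a triple $(\psi_t,\rho_t,\sigma_t)$, where:
\begin{itemize}
\item $\psi_t$ is a subformula of predicate type;
\item $\rho_t$ assigns an \emph{entry} to each $\lambda$-bound or quantified variable in scope at $\psi_t$;
\item $\sigma_t$ is a list of entries, one for each argument that $\psi_t$ expects.
\end{itemize}
An entry of type $N$ is a number. An entry of predicate type is a \emph{pointer}, that is, an earlier time $s$ at which $\psi_s$ was an application $\chi\,\chi'$. It stands for $\chi'$ under $\rho_s$. The order of an entry is that of its type.

Play starts from $(\varphi,\emptyset,\varepsilon)$. From $(\psi,\rho,\sigma)$ at time $t$ it proceeds as follows.
\begin{enumerate}
\item At an atomic formula the play ends. Eve wins if the atom is true under $\rho$, and Adam wins otherwise.
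\item At $\lor$ or $\exists n$, Eve chooses a disjunct or a value for $n$. At $\land$ or $\forall n$, Adam chooses.
\item At $\chi\,\chi'$, go to $(\chi,\rho,a\sigma)$. Here $a$ is the value of $\chi'$ if it has type $N$, and the pointer $t$ otherwise.
\item At $\lambda x.\chi$ with $\sigma=a\sigma'$, go to $(\chi,\rho[x\mapsto a],\sigma')$.
\item At $\mu X.\chi$ or $\nu X.\chi$, go to $(\chi,\rho,\sigma)$.
\item At a fixpoint variable $X$, go to the body of its binder, keeping $\sigma$ and restricting $\rho$ to the variables in scope there. We say that $X$ is \emph{unfolded}.
\item At a $\lambda$-bound variable $x$ with $\rho(x)=s$ and $\psi_s=\chi\,\chi'$, go to $(\chi',\rho_s,\sigma)$. This is a \emph{jump} with \emph{target} $s$, and its order is that of the type of $x$.
\end{enumerate}
The \emph{parent} of time $t+1$ is $s$ in rule~7, and $t$ in the other rules. A \emph{thread} is an infinite sequence $0=t_0<t_1<\cdots$ in which each time is the parent of the next.

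Each step along a thread goes to an immediate subformula, or from a fixpoint variable to the body of its binder. Consider a subformula of least depth that the thread visits infinitely often. The thread eventually stays inside it, and it is the body of the outermost variable $X$ that is unfolded infinitely often on the thread. We speak of a \emph{$\mu$-thread} or a \emph{$\nu$-thread} according to the binder of $X$.

\begin{lemma}\label{lem:sound}
If $\varphi$ is true, Eve has a strategy under which she wins every finite play and no infinite play has a $\mu$-thread. If $\varphi$ is false, Adam has a strategy under which he wins every finite play and no infinite play has a $\nu$-thread.
\end{lemma}

\begin{proof}
At each time $t$, Eve privately assigns an ordinal $\alpha_t(X)$ to every $\mu$-variable $X$ in scope. This determines a valuation $\theta_t$ of all variables in scope, by recursion on $t$ and from the outermost variable inwards. A number denotes itself, and a pointer $s$ with $\psi_s=\chi\,\chi'$ denotes $\sem{\chi'}(\theta_s)$. For a fixpoint variable $X$, let $f$ be the operator defined by its body under the values of the outer variables. A $\nu$-variable denotes the greatest fixpoint of $f$. A $\mu$-variable denotes $f^{\alpha_t(X)}$, where $f^\alpha=\bigsqcup_{\beta<\alpha}f(f^\beta)$.

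Eve maintains that $\sem{\psi_t}(\theta_t)$ is true at the arguments denoted by $\sigma_t$. In rule~2 she makes a choice that preserves this. The ordinals at each time are copied from its parent, with two exceptions. On passing a binder $\mu X$, she gives $X$ an ordinal at which the approximants have stabilized. On unfolding a $\mu$-variable $X$, she replaces $\alpha_t(X)$ by some $\beta<\alpha_t(X)$ such that $f(f^\beta)$ is true at the current arguments. Every rule then preserves the invariant.

In particular, a finite play ends at a true atom. Along a $\mu$-thread with outermost variable $X$, the binder of $X$ is eventually never passed. From then on the ordinal of $X$ never increases, and it decreases infinitely often, which is impossible.

Adam's strategy is dual: he maintains falsity, using the decreasing approximants of the $\nu$-variables.
\end{proof}

\subsection{Finding a Thread}\label{sec:thread}

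It remains to find a thread in each infinite play. We remove the jumps one order at a time, at the cost of one Turing jump for each order.

\begin{lemma}\label{lem:thread}
Every infinite play has a thread that is computable, uniformly, from the $(m-1)$-th Turing jump of the play.
\end{lemma}

\begin{proof}
A \emph{$j$-run} is a family of configurations indexed by an infinite set $I\subseteq\Nat$ containing $0$. In it, every entry of order at most $j$ is a blank $\bullet$, and every other entry is a pointer to an earlier element of $I$. The step from $t\in I$ to the next element $t^+$ of $I$ follows one of the rules 2--7, with new entries of order at most $j$ left blank and no jumps through blanks, or it follows the extra rule:
\begin{enumerate}\setcounter{enumi}{7}
\item From $(\chi\,\chi',\rho,\sigma)$, where $\chi'$ has a predicate type of order at most $j$, go to $(\chi',\rho,\bullet\cdots\bullet)$.
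\end{enumerate}
The parent of $t^+$ is the target if the step is a jump, and $t$ otherwise.

Since $\varphi$ is plain, blanking the numbers turns an infinite play into a $0$-run. All entries have order at most $m-1$, so an $(m-1)$-run has no jumps. It therefore suffices to turn a $j$-run on $I$ into a $(j+1)$-run on a set $I'\subseteq I$, with the same subformulas and parents, such that $I'$ is uniformly $\Pi^0_1$ relative to the given run. After $m-1$ such steps, the index set is the required thread.

Suppose a jump of order $j+1$ has target $s$ and arrives at time $u$. Call the interval $(s,u)\cap I$ a \emph{detour}. We claim:
\begin{equation}\label{eq:dead}
\text{no configuration at a time $\ge u$ contains a pointer in $[s,u)$.}
\end{equation}
At time $u$, the list $\sigma_u$ consists of blanks, because a variable of order $j+1$ takes arguments of order at most $j$. Also $\rho_u=\rho_s$ contains only pointers less than $s$. At each later step, a pointer in the new configuration is the current time, or is copied from the current configuration, or is copied from $\rho_{s'}$ for a pointer $s'$ in the current configuration. In the last case, induction gives $s'<s$ or $s'\ge u$, and in both situations $\rho_{s'}$ has no pointer in $[s,u)$. This proves \eqref{eq:dead}.

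Let $I'$ consist of the elements of $I$ that lie in no detour. This set is $\Pi^0_1$ in the run and contains $0$. Blank all entries of order $j+1$, and consider $t\in I'$.
\begin{itemize}
\item Suppose there is a detour $(t,u)$. Any detour $(s',u')$ containing $u$ would have $s'\notin[t,u)$ by \eqref{eq:dead}. It would then have $s'<t$ and contain $t$, which is impossible. So $u$ is the successor of $t$ in $I'$. The step from $t$ to $u$ is now an instance of rule~8, and the parent of $u$ is still $t$.
\item Suppose no detour starts at $t$. A detour containing $t^+$ would contain $t$, so $t^+\in I'$. The step to $t^+$ is not a jump of order $j+1$, since $t$ would then lie in its detour. So this step remains legal after blanking.
\end{itemize}
In particular, $I'$ is infinite. Finally, let $s$ be a pointer in the configuration at $t\in I'$. If $s$ lay in a detour $(a,b)$, then $t\ge b$, contrary to \eqref{eq:dead}. So $s\in I'$, and we have a $(j+1)$-run.
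\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:togame}]
Let $x\in\Nat^\Nat$ supply the players' choices, with one move by each player for each step of the machine and unneeded moves ignored. Let $B$ consist of those $x$ for which the play ends at a true atom, or is infinite and the thread of Lemma~\ref{lem:thread} is a $\nu$-thread.

For each fixpoint variable $X$, the statement that $X$ is unfolded infinitely often on this thread is $\Pi^0_2$ in the $(m-1)$-th jump of $x$, hence $\Pi^0_{m+1}$ in $x$. These finitely many statements determine the kind of the thread. So $B\in\BC{m+1}$. By Lemma~\ref{lem:sound}, Eve wins $G(B)$ if $\varphi$ is true, and Adam wins it if $\varphi$ is false.
\end{proof}

\section{From Games to Fixpoint Arithmetic}\label{sec:games}

For $B\subseteq\Nat^\Nat$ and $n\in\Nat$, let $B_n=\{x\mid nx\in B\}$, where $nx$ is $x$ with $n$ prefixed. The following theorem gives $\Win_{m+1}\preceq\Val_m$ and closes the cycle.

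\begin{theorem}\label{thm:fromgame}
Let $m\ge1$. From $B\in\BC{m+1}$ one can compute a closed plain formula $\varphi_B$ of type $N\to\Omega$ and order at most $m$ that is true of $n$ if and only if Eve wins $G(B_n)$.
\end{theorem}

We lower the level of the payoff one step at a time, each time adding a set of positions to the current position. Section~\ref{sec:arena} introduces a class of games that is closed under this step, and Section~\ref{sec:unravel} carries the step out.

\subsection{Arenas}\label{sec:arena}

\begin{definition}
An \emph{arena of order $j$} is a triple $\ar=(Q,\delta,\ell)$, where:
\begin{itemize}
\item $Q=D_{A_1}\times\dots\times D_{A_r}$ for plain argument types $A_i\neq\Omega$ of order at most $j$;
\item $\delta:\Up(Q)\to\Up(Q)$ is defined by a plain formula of order at most $j+1$ with one free predicate variable, and so is monotone;
\item the \emph{label} $\ell:Q\to\Nat$ is a primitive recursive function of the components of type $N$.
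\end{itemize}
In the game $(\ar,B)$, at position $q_t$ Eve chooses an upset $U$ with $q_t\in\delta(U)$, and Adam chooses $q_{t+1}\in U$. A player who cannot move loses. Eve wins an infinite play from $q_0$ if $\ell(q_1)\ell(q_2)\cdots\in B$.
\end{definition}

Comparable positions have the same label, since $D_N$ is ordered by equality.

Let $\ar_0$ be the order-$0$ arena with $Q=\Nat\times\Nat$, $\ell(i,a)=a$ and
\[\delta(U)=\{(0,a)\mid\exists b.(1,b)\in U\}\cup\{(1,a)\mid\forall b.(0,b)\in U\}\cup\{(2,a)\mid(0,a)\in U\}.\]
Eve gains nothing by choosing a larger set than necessary. So she wins $(\ar_0,B)$ from $(2,n)$ if and only if she wins $G(B_n)$.

We can record the history in the label without raising the order. The arena $\ar^h$ has positions $(w,q)\in\Nat^{<\omega}\times Q$, label $w$, and
\[\delta^h(U)=\big\{(w,q)\ \big|\ q\in\delta(\{q'\mid(w\,\ell(q'),q')\in U\})\big\}.\]
For $y\in\Nat^\Nat$, let $\bar y$ be the sequence of its nonempty prefixes. Suppose $C$ satisfies $y\in B\Leftrightarrow\bar y\in C$. Then Eve wins $(\ar,B)$ from $q$ if and only if she wins $(\ar^h,C)$ from $(\varepsilon,q)$. In one direction she replaces her move $U$ by $\{(w\,\ell(q'),q')\mid q'\in U\}$, and in the other by $\{q'\mid(w\,\ell(q'),q')\in U\}$.

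\begin{lemma}\label{lem:parity}
If $\ar$ has order $j$ and $B\in\BC2$, then the set of positions from which Eve wins $(\ar,B)$ is effectively definable by a plain formula of order at most $j+1$.
\end{lemma}

\begin{proof}
Every $\Pi^0_2$ set consists of the sequences having infinitely many prefixes in some primitive recursive set. Hence $B$ is a Muller condition on a finite colouring of prefixes. The latest appearance record construction~\cite{Tho} turns this into a parity condition. We obtain a primitive recursive $c:\Nat^{<\omega}\to\{0,\dots,d\}$ such that $y\in B$ if and only if the largest value that $c$ takes infinitely often on prefixes of $y$ is even. Thus we have a parity game on $\ar^h$.

In a parity game on an arbitrary set of positions, Eve's winning region is
\[\eta_dX_d.\cdots\eta_0X_0.\ \textstyle\bigcup_{i\le d}\big(C_i\cap\mathrm{Pre}(X_i)\big).\]
Here $\eta_i$ is $\nu$ for even $i$ and $\mu$ for odd $i$, $C_i$ is the set of positions of priority $i$, and $\mathrm{Pre}(X)$ is the set of positions from which she can force the next position into $X$~\cite{EJ,Wal02}. In our game, $C_i$ and $\mathrm{Pre}(X)$ are always upsets, and $\mathrm{Pre}$ agrees with $\delta^h$ on upsets. All approximants are therefore upsets, and the displayed expression is a formula of order at most $j+1$. We evaluate it at $(\varepsilon,q)$.
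\end{proof}

\subsection{Removing One Level}\label{sec:unravel}

Fix a primitive recursive $e:\Nat\to\Nat$, and call $e(a)$ the \emph{rank} of the label $a$. In an infinite sequence $z$ of labels, a term is \emph{permanent} if no later term has smaller rank. There are infinitely many permanent terms; let $z^*$ be their subsequence. The next lemma is Dekker's method of nondeficiency stages~\cite{Dek}, applied to the Turing jump.

\begin{lemma}\label{lem:dekker}
There is a primitive recursive rank function $e$ on $\Nat^{<\omega}$, with $e(\varepsilon)=0$, that has the following property. For $n\ge1$ and $B\in\BC{n+1}$, one can compute $C\in\BC n$ such that $y\in B\Leftrightarrow(\bar y)^*\in C$.
\end{lemma}

\begin{proof}
For $w\ne\varepsilon$, look for the least $i<|w|$ such that oracle machine $i$ halts within $|w|$ steps using only the oracle segment $w$, and $2i+1$ is not the rank of a proper prefix of $w$. Put $e(w)=2i+1$ if there is one, and $e(w)=2|w|$ otherwise.

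Along any $y$, the ranks are distinct, and the odd ones are exactly the numbers $2i+1$ with $i\in y'$. To decide whether $i\in y'$, find a term $w$ of $(\bar y)^*$ with $e(w)>2i+1$. As $w$ is permanent, $i\in y'$ if and only if some prefix of $w$ has rank $2i+1$. So $y'$ is uniformly computable from $(\bar y)^*$. Now apply Post's theorem to each $\Sigma^0_{n+1}$ set in the description of $B$.
\end{proof}

Given an arena $\ar$, write $e(q)$ for $e(\ell(q))$, and $V_{<n}$ for $\{q\in V\mid e(q)<n\}$. We define an arena $\ar^*$ in which only permanent positions are played. Its positions are pairs $(q,R)\in Q\times\Up(Q)$, with label $\ell(q)$. Informally, $R$ is the set of positions that Eve allows as the first later position of rank less than $e(q)$.

For an upset $X$ of such pairs, let $V(X,q,R)$ be the least upset $V\subseteq Q$ satisfying
\begin{equation}\label{eq:V}
V=R_{<e(q)}\ \cup\ \{q'\mid e(q')\ge e(q)\text{ and }(q',V_{<e(q')})\in X\},
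\end{equation}
and put $\delta^*(X)=\{(q,R)\mid q\in\delta(V(X,q,R))\}$. The right-hand side of \eqref{eq:V} is a formula positive in $V$, $X$ and $R$. If $\ar$ has order $j$, then $R$ and $V$ have order at most $j+1$, and $X$ has order at most $j+2$. So $\ar^*$ is an arena of order $j+1$.

\begin{lemma}\label{lem:unravel}
Let $e(q_0)=0$ and $C\subseteq\Nat^\Nat$. Eve wins $(\ar,\{z\mid z^*\in C\})$ from $q_0$ if and only if she wins $(\ar^*,C)$ from $(q_0,\emptyset)$.
\end{lemma}

\begin{proof}
\textbf{If.} Fix a winning strategy in $\ar^*$. While playing in $\ar$, Eve keeps a finite play $(q_0,R_0),\dots,(q_n,R_n)$ that follows this strategy. Here $q_0,\dots,q_n$ are the positions of the actual play that have not yet been followed by a position of smaller rank. In particular, $q_n$ is the current position. Let $X_i$ be the move that the strategy prescribes at $(q_i,R_i)$, and let $V_i=V(X_i,q_i,R_i)$. She maintains $R_{i+1}\subseteq V_i$.

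She plays $V_n$, which is legal because $(q_n,R_n)\in\delta^*(X_n)$. Suppose Adam answers $q\in V_n$. Let $i$ be the largest index with $e(q_i)\le e(q)$; it exists since $e(q_0)=0$. For $i<l\le n$, if $q\in V_l$ then $q\in R_l\subseteq V_{l-1}$ by \eqref{eq:V}. Hence $q\in V_i$, and \eqref{eq:V} gives $(q,(V_i)_{<e(q)})\in X_i$. Eve cuts her auxiliary play after index $i$ and appends this pair.

If the actual play is infinite, with labels $z$, the auxiliary plays converge to an infinite play that follows the strategy and has labels $z^*$. So $z^*\in C$.

\textbf{Only if.} Fix a winning strategy in $\ar$. All plays of $\ar$ below start at $q_0$ and follow this strategy. For a finite play $\pi$, let $\mathit{last}(\pi)$ be its last position, and $e(\pi)$ the rank of that position. A \emph{continuation} of $\pi$ is a play $\pi q_1\cdots q_r$, with $r\geq1$, such that
\[e(q_i)\ge e(\pi)\quad\text{and}\quad e(q_i)>e(q_r)\qquad\text{for all }1\le i<r.\]
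It is an \emph{exit} if $e(q_r)<e(\pi)$. Let $R(\pi)$ be the upward closure of the set of last positions of exits of $\pi$, and let $[\pi]=(\mathit{last}(\pi),R(\pi))$.

While playing in $\ar^*$, Eve keeps a play $\pi$ such that $[\pi]$ lies below the current position $(q,R)$. Initially $\pi=q_0$, which has no exits. She plays the upward closure $X$ of
\[\{[\pi']\mid\pi'\text{ is a continuation of $\pi$ and not an exit}\}.\]

To see that this is legal, let $V=V(X,q,R)$. We show by induction on $e(\pi')$ that $\mathit{last}(\pi')\in V$ for every continuation $\pi'$ of $\pi$. If $\pi'$ is an exit, then $\mathit{last}(\pi')\in R_{<e(q)}\subseteq V$. Otherwise, every exit of $\pi'$ is a continuation of $\pi$ of rank less than $e(\pi')$. By induction, $R(\pi')\subseteq V_{<e(\pi')}$. Thus $(\mathit{last}(\pi'),V_{<e(\pi')})\in X$, and $\mathit{last}(\pi')\in V$ by \eqref{eq:V}.

Every one-step extension of $\pi$ is a continuation. So $V$ contains the set that the strategy prescribes after $\pi$, and $\mathit{last}(\pi)\in\delta(V)$. As $\delta(V)$ is an upset, $q\in\delta(V)$, and the move is legal.

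Adam's answer lies above some $[\pi']$, and Eve replaces $\pi$ by $\pi'$. If this goes on forever, the plays $\pi$ converge to an infinite play whose labels $z$ satisfy $z^*\in C$. The ranks at the ends of the successive plays $\pi$ never decrease, and every other position has larger rank than the next such end. So these ends are exactly the permanent positions, and the play in $\ar^*$ has labels $z^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fromgame}]
Start with $(\ar_0,B)$ and the position $(2,n)$. By Lemmas~\ref{lem:dekker} and~\ref{lem:unravel}, passing from $\ar$ to $(\ar^h)^*$ lowers the level of the payoff by one and raises the order of the arena by one, while preserving whether Eve wins. After $m-1$ steps, the arena has order $m-1$ and the payoff is in $\BC2$. Neither depends on $n$. The initial position consists of $n$, some fixed numbers and some empty predicates. Apply the formula of Lemma~\ref{lem:parity} to this position.
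\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:cons}

We first settle the question of an upper bound for the whole logic.

\begin{corollary}
$\MC_\omega\equiv\Win_\omega$, and $\MC_\omega\in\Delta^1_2$. In particular, PHFL model checking is neither $\Sigma^1_2$-hard nor $\Pi^1_2$-hard.
\end{corollary}

\begin{proof}
The equivalence follows from the uniformity in Theorem~\ref{thm:main}. Membership in an arithmetical set is $\Delta^1_1$, uniformly in its code. So the existence of a winning strategy for a given player is a $\Sigma^1_2$ property. By determinacy, both $\Win_\omega$ and its complement are $\Sigma^1_2$.
\end{proof}

\begin{corollary}\label{cor:strict}
For every $k\ge1$, the Turing jump of $\MC_k$ is many-one reducible to $\MC_{k+1}$, and the Turing jump of $\Val_k$ is many-one reducible to $\MC_k$.
\end{corollary}

\begin{proof}
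By Theorem~\ref{thm:main}, it suffices to show $(\Win_n)'\preceq\Win_{n+1}$. Given an oracle machine $i$, consider the following game. Eve names a halting computation of $i$, including its finitely many queries and their purported answers. She loses if her move is not of this form. Adam selects one query, and loses if there is none. They then play the game coded by that query, with their roles exchanged if the purported answer was negative.

By determinacy, Eve wins if and only if $i$ halts with oracle $\Win_n$. Sets in $\BC n$ and their complements are uniformly $\Sigma^0_{n+1}$. So the payoff is $B_i$ for a single $\Sigma^0_{n+1}$ set $B$.
\end{proof}

\begin{corollary}\label{cor:expr}
For every $k\ge1$, there is a PHFL proposition of order at most $k+1$ that is not equivalent to any proposition of order at most $k$, even on Markov chains with two states.
\end{corollary}

\begin{proof}
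Take the set $B$ from the preceding proof with $n=k+2$. By Theorem~\ref{thm:fromgame}, a formula $\varphi_B$ of order at most $k+2$ defines $(\Win_{k+2})'$. By the proof of Theorem~\ref{thm:hard}, $\widehat{\varphi_B}$ has order at most $k+1$ and represents this set on every $M_r$.

On $M_r$, the formula $\xi=\langle\op{snd}(\Avg p),\op{snd}(\Avg\bar p)\rangle$ denotes $\bal r$. So for $i\ge1$, we have $M_{2^{-i}}\models\widehat{\varphi_B}\,\xi$ if and only if $i\in(\Win_{k+2})'$. An equivalent formula of order at most $k$ would give $(\Win_{k+2})'\preceq\MC_k\equiv\Win_{k+2}$, which is impossible.
\end{proof}

With only one kind of fixpoint, the order has no effect on the complexity.

\begin{theorem}
At every order $k\ge1$, and also with unbounded order, model checking is $\Pi^1_1$-complete for $\mu$-only PHFL and $\Sigma^1_1$-complete for $\nu$-only PHFL. Hardness holds on $M_{1/2}$.
\end{theorem}

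\begin{proof}
For a $\mu$-only formula, Theorem~\ref{thm:cut} gives a formula $\varphi$ without $\nu$. By Lemma~\ref{lem:thread}, every infinite play of its evaluation game has a $\mu$-thread. By Lemma~\ref{lem:sound}, $\varphi$ is therefore false if and only if Adam has a strategy under which no true atom is ever reached. This is a $\Sigma^1_1$ condition. Dually, a formula without $\mu$ is true if and only if Eve has a strategy under which no false atom is reached.

For hardness, recall that well-foundedness of primitive recursive trees $T\subseteq\Nat^{<\omega}$ is $\Pi^1_1$-complete. By Section~\ref{sec:bal}, there are order-1 formulas computing, on numerals, the truth value $\op{in}w$ of $w\in T$ and the extension $\op{app}w\,n$ of $w$ by $n$. Consider
\[\mu W.\lambda w.\ \op{snd}(\op{in}w)\lor\big[\op{pack}(\lambda n.W(\op{app}w\,n))\big]_{\ge1}.\]
By \eqref{eq:pack}, the second disjunct is $1$ exactly when $W$ is $1$ at every one-letter extension of $w$. So on numerals, the approximants follow the usual inductive definition of ``$T$ has no infinite branch through $w$''. Applied to the numeral of the empty sequence, the formula holds if and only if $T$ is well-founded. Dually,
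\[\nu W.\lambda w.\ \op{fst}(\op{in}w)\land\big[\op{pack}(\lambda n.W(\op{app}w\,n))\big]_{>0}\]
expresses ill-foundedness. The auxiliary operations $\op{in}$, $\op{app}$ and $\op{pack}$ take the required values for every choice of fixpoint, so they can be written with $\mu$ in the first formula and with $\nu$ in the second.
\end{proof}

\begin{remark}
Neither the positive order nor the second state can be dropped from the hardness results. Order~$0$ is decidable~\cite{CKP}. On a chain with one state, all connectives preserve $\{0,1\}$. By Lemma~\ref{lem:transfer}, a closed proposition of any order can then be evaluated in the finite lattices built over $\{0,1\}$.
\end{remark}

\section{Related Work}\label{sec:rel}

The closest work is that of Mitani, Kobayashi and Tsukada~\cite{MKT}. We use their numerals $(2^{-n},1-2^{-n})$ and their way of comparing numerals by averaging. Their encoding was in turn influenced by the study of probabilistic recursion schemes in~\cite{KDG}. Their translation maps fixpoints to fixpoints and preserves the order; the codes of sets and Lemma~\ref{lem:stage} are what let us lower it. More recently, Tay, Beohar and Grellois~\cite{TBG} generalized their reduction from the value-1 problem to a coalgebraic logic. We know of no earlier upper bound for PHFL model checking, and of no lower bound stronger than that of~\cite{MKT}.

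On the side of arithmetic, Lubarsky~\cite{Lub} analysed the first-order case, and Bradfield~\cite{Bra} matched its alternation hierarchy with games for the difference hierarchy over $\Sigma^0_2$. The equivalence $\Val_1\equiv\Win_2$ is essentially his. Tsukada~\cite{Tsu} compared the hardness of logics used for verifying branching-time properties of programs. He found that, apart from first-order fixpoint arithmetic, they are harder than the verification problem itself. We do not claim as new that higher-order fixpoint arithmetic is harder than the first-order one, nor any coarse bound on the arithmetic alone. To our knowledge, its level-by-level identification with Borel games is new.

Several of our tools are adaptations. Stage comparison is due to Moschovakis~\cite{Mos}. Gurevich and Shelah~\cite{GS} used it to express inflationary fixpoints by least fixpoints on finite structures, and Kreutzer~\cite{Kre} did so on arbitrary structures. Lemma~\ref{lem:stage} follows Kreutzer's idea of nesting two fixpoints. The evaluation game and its threads are close to Bruse's Krivine automata~\cite{Bru} and to the call sequences of~\cite{KTW}; what we need in addition is the bound of Lemma~\ref{lem:thread}. Parys~\cite{Par} also treats higher-order model checking one order at a time, in the decidable setting. The move of Section~\ref{sec:unravel}, in which one player declares a set of acceptable exits, goes back to Martin's unravelling~\cite{Mar} and to Walukiewicz's solution of pushdown games~\cite{Wal01}. Serre~\cite{Ser} iterated such reductions for pushdown games with winning conditions of high Borel rank.

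The games in our classification have been studied in their own right. Welch~\cite{Wel} characterizes winning $\Sigma^0_3$ games by the halting problem for type-2 recursion with infinite time Turing machines. By Theorem~\ref{thm:main}, that halting problem reduces to order-1 PHFL model checking. Montalb\'an and Shore~\cite{MS} showed that Boolean combinations of $\Sigma^0_3$ sets mark the limit of the determinacy provable in second-order arithmetic, and Aguilera and Kouptchinsky~\cite{AK} obtained corresponding results at higher levels. These results concern provability, whereas ours concern the decision problems.

\section{Conclusion}\label{sec:concl}

For every $k\geq1$, order-$k$ PHFL model checking has the same many-one degree as order-$(k+1)$ fixpoint arithmetic and as games with payoff in $\BC{k+2}$. This answers the question of~\cite{MKT} about an upper bound, and it shows that the order hierarchy is strict.

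We have also determined the complexity of the fragments with a single kind of fixpoint. We have not done so for other fixed bounds on alternation, because the translation of Section~\ref{sec:hard} introduces new alternations. The other problem raised in~\cite{MKT}, that of enlarging the decidable fragment, is not addressed here.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:transfer}}

The approximants $f^\alpha=\bigsqcup_{\beta<\alpha}f(f^\beta)$ and $f'^\alpha=\bigsqcup_{\beta<\alpha}f'(f'^\beta)$ are related for every ordinal $\alpha$, by induction and closure under joins. For large $\alpha$ they are the least fixpoints. Greatest fixpoints are treated dually. The last assertion holds because joins and meets of monotone functions are computed pointwise. \qed

\subsection{Proof of Lemma~\ref{lem:plain}}

Replace every occurrence of $\Omega$ as an argument type by $N$; this preserves orders. Replace each occurrence of a $\lambda$-bound variable $x$ of type $\Omega$ by $S\,Z\le x$. Replace an application $\varphi\,\psi$ with $\psi:\Omega$ by
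\[\lambda\vec z.\ \varphi'\,Z\,\vec z\ \lor\ (\psi'\land\varphi'\,(S\,Z)\,\vec z),\]
where $\varphi',\psi'$ are the translations of $\varphi,\psi$, and $\vec z$ lists the remaining arguments. The translation commutes with all other constructs.

Relate old and new values by equality at $N$ and at the result type $\Omega$. Relate an argument $b$ of type $\Omega$ to a number $n$ if $b=\min(n,1)$. Extend the relation to function types as in Lemma~\ref{lem:transfer}. By induction, every formula is related to its translation under related valuations. For the new application we use $f(b)=f(0)\lor(b\land f(1))$, which holds for monotone $f$. For fixpoints we use Lemma~\ref{lem:transfer}. At type $\Omega$ the relation is equality, as required. \qed

\end{document}
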